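\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[MUSIC beyond restricted isometry]{The MUSIC Algorithm beyond Restricted Isometry: Sharp Noise, Sampling and Separation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the localization of $s$ point scatterers in three dimensions by MUSIC, from noisy far-field data at one wavelength $\lambda$. Fannjiang's guarantee of 2010 requires order $s^2$ random directions and separation $\lambda s$. Fannjiang and Nguyen recently reduced the separation to $\lambda s^{2/3}$. Both results rest on a well-conditioned sensing matrix. We show that this is unnecessary when the signal space is selected by a singular value cutoff.

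For Born scatterers with positive strengths of bounded dynamic range, separation of order $\lambda s^{1/6}$ suffices, with $O(s+\sqrt s\ln N)$ random directions used for both incidence and sampling. Here $N$ is the number of resolution cells. The exponent $1/6$ and the linear order in $s$ are both optimal for the algorithm. For complex strengths of bounded dynamic range, separation of order $\lambda s^{4/15}$ suffices.

For the usual rank-$s$ algorithm, with no restriction on the strengths, we find the sharp noise threshold. We also prove that its separation exponent is strictly less than $2/3$ and at least $1/3$.
\end{abstract}
\maketitle

\section{Introduction}

MUSIC (Multiple Signal Classification) locates point objects by testing which steering vectors lie close to the dominant singular subspace of a data matrix. Schmidt \cite{Sch} introduced it for direction finding. It was later applied to point scatterers \cite{DMG} and related to the linear sampling and factorization methods \cite{Che,Kir}.

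A quantitative theory for noisy scattering data was given by Fannjiang \cite{Fan}. Let $\ep$ be the noise level, $\xi_{\min}$ the weakest strength, $\kappa=\xi_{\max}/\xi_{\min}$ the dynamic range and $\delta_s^\pm$ the restricted isometry constants (RIC). Let $\Gamma_\cS$ be the least distance from the steering vector of an empty grid point to the signal space. The main theorem there \cite[Theorem 2]{Fan} gives exact localization if the noise-to-scatterer ratio (NSR) satisfies
\begin{equation}\label{old}
\frac{\ep}{\xi_{\min}}<\sqrt{(1+\delta_s^+)^2\kappa^2+(1-\delta_s^-)^2\Delta}-(1+\delta_s^+)\kappa,
\end{equation}
where $\Delta=\frac12-\frac12(1+\sqrt2\,\Gamma_\cS)^{-1/2}$. For general configurations in three dimensions it is applied with $n\gtrsim s^2\ln N$ random directions and separation $\ell\gtrsim\lambda s$. The resulting error bound on a fine grid is $O(\lambda s)$.

Several parts of this picture have since been improved. Lee, Bresler and Junge \cite{LBJ} localized the restricted isometry property (RIP) to the support and obtained $O(s\ln N)$ samples for partial Fourier matrices. In spectral estimation, where the samples fill an interval, a cube or a ball, there is now a detailed stability theory \cite{LF,LL,FL}. Scattering is different because the samples lie on a sphere.

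The closest work is that of Fannjiang and Nguyen \cite{FN}. They use all directions and take as input an approximation of the full $s$-dimensional signal space. For $\ell\gtrsim\lambda s^{2/3}$ they bound the localization error by a multiple of $\lambda$ times the subspace error. They show that $2/3$ is the limit of their absolute row-sum argument. They also show that the lower and upper frame bounds can fail below $\lambda s^{1/6}$ and $\lambda s^{1/3}$, respectively.

Our purpose is to find out how much noise, how few directions and how little separation MUSIC can tolerate. First, we replace (\ref{old}) by
\begin{equation}\label{new}
\frac{\ep}{\xi_{\min}}<\frac12(1-\delta_s^-)\Gamma_\cS
\end{equation}
(Theorem \ref{thm:noise}). Our main result, Theorem \ref{thm:main}, then gives subwavelength localization at a constant NSR, independent of $s$ and $\kappa$, under any one of the following conditions.
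\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
signal space & strengths & $\ell/\lambda\gtrsim$ & $n\gtrsim$\\ \hline
cutoff & positive & $\kappa^{1/2}s^{1/6}$ & $\kappa(s+\sqrt s\ln N)$\\
cutoff & complex & $\kappa s^{4/15}$ & $\kappa^2s\ln N$\\
rank $s$ & complex & $s^{2/3-c_0}$ & $s\ln s+\sqrt s\ln N$
\end{tabular}
\end{center}
In the first row the incident and sampling directions coincide, and the orders $s^{1/6}$ and $s$ are optimal. The first two rows reach below the scale $s^{1/3}$, under which no choice of directions gives a uniform lower RIP bound (Theorem \ref{thm:lower}). In the third row $c_0=10^{-7}$. This gain has no practical value, but it shows that $2/3$ is not the true exponent for the frame bounds of \cite{FN}.

\subsection{Inverse scattering}
Let $\cS=\{r_1,\dots,r_s\}$ be the locations of the scatterers in a search set $\cK\subset\IR^3$, and let $\xi_j\in\IC\setminus\{0\}$ be their strengths. The numbers $\xi_{\min},\xi_{\max}$ are the extreme values of $|\xi_j|$. For the wavenumber $\om=2\pi/\lambda$, sampling directions $\theta_k$ and incident directions $\theta_k'$, put
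\[
\phi_r=n^{-1/2}(e^{-i\om\theta_k\cdot r})_{k=1}^n,\qquad
\psi_r=n^{-1/2}(e^{-i\om\theta'_k\cdot r})_{k=1}^n .
\]
Let $\Phi,\Psi\in\IC^{n\times s}$ have the columns $\phi_j=\phi_{r_j}$ and $\psi_j=\psi_{r_j}$. The normalized Born data are
\begin{equation}\label{data}
Y^\ep=Y+E,\qquad Y=\Phi X\Psi^*,\qquad X=\operatorname{diag}(\xi_j),\qquad \|E\|\le\ep .
\end{equation}
Unmarked norms are Euclidean or spectral. The noise $E$ may depend on everything else. Multiple scattering is treated in Section \ref{sec:ms}.

\subsection{MUSIC with and without a cutoff}
Let $\cP^\ep$ project onto the orthogonal complement of the $s$ leading left singular vectors of $Y^\ep$. For $\tau>0$, let $\cP_\tau$ project onto the orthogonal complement of the left singular vectors whose singular values exceed $\tau$. The rank-$s$ and cutoff imaging functions are
\[
J^\ep(r)=\|\cP^\ep\phi_r\|^{-2},\qquad J_\tau(r)=\|\cP_\tau\phi_r\|^{-2}.
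\]
A cutoff is a customary way to run MUSIC when $s$ is unknown. What matters below is that it may keep fewer than $s$ vectors.

\subsection{Outline}
The main idea is the following. {\em MUSIC need not recover the whole span of the $\phi_j$. It is enough that each $\phi_j$ be close to the retained subspace and that the other steering vectors be far from it. With a cutoff, this is governed by square sums of coherences instead of absolute sums.}

Section \ref{sec:sen} contains the deterministic estimates. Section \ref{sec:cs} applies them to random directions. Section \ref{sec:opt} gives the lower bounds, and Section \ref{sec:con} states what remains open. The frame bound below the exponent $2/3$ is proved in Appendix \ref{app}. The letters $C,c$ denote positive absolute constants that may change from line to line.

\section{Sensitivity analysis}\label{sec:sen}

In this section $\phi_r,\psi_r$ can be any unit vectors. Put
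\[
\Gamma_\cS=\inf_{r\in\cK\setminus\cS}\dist(\phi_r,\operatorname{Ran}\Phi).
\]
The RIC $\delta_k^\pm$ are the least nonnegative numbers such that the Gram matrix of any $k$ of the $\phi_r$, or of any $k$ of the $\psi_r$, has its spectrum in $[1-\delta_k^-,1+\delta_k^+]$. It follows directly that
\begin{equation}\label{ric}
\sigma_s(Y)\ge(1-\delta_s^-)\xi_{\min},\qquad \Gamma_\cS^2\ge1-\delta_{s+1}^-,
\end{equation}
where $\sigma_s$ is the $s$-th singular value.

We begin with a singular vector form of the Davis--Kahan $\sin2\theta$ theorem \cite{DK}; compare Wedin \cite{Wed}.

\begin{lemma}\label{lem:sin}
If $2\ep<\sigma=\sigma_s(Y)$, the largest angle $\vartheta$ between $\operatorname{Ran}Y$ and $\ker\cP^\ep$ satisfies $\vartheta<\pi/4$ and $\sin2\vartheta\le2\ep/\sigma$.
\end{lemma}
\begin{proof}
Let $Y=U\Sigma V^*$ be a thin singular value decomposition, and let $\hat U,\hat V$ hold the $s$ leading singular vectors of $Y^\ep$. Let $\vartheta'$ be the largest angle between the ranges of $V$ and $\hat V$. Since $\cP^\ep Y^\ep\hat V=0$,
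\[
\ep\ge\|\cP^\ep U\Sigma V^*\hat V\|\ge\sigma\sin\vartheta\cos\vartheta'.
\]
Taking adjoints gives $\ep\ge\sigma\sin\vartheta'\cos\vartheta$ in the same way. Hence $\bar\vartheta=\max(\vartheta,\vartheta')$ satisfies $\sin2\bar\vartheta\le2\ep/\sigma<1$. This holds along the whole path $Y+xE$, $0\le x\le1$. By Weyl's inequality the $s$-th singular value gap stays open on that path, so $\bar\vartheta$ is continuous. It starts at $0$ and never equals $\pi/4$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:noise}
Let $0<\Gamma\le\Gamma_\cS$. If $\ep<\frac12\sigma_s(Y)\Gamma$, then
\[
\cS=\Big\{r\in\cK:\ J^\ep(r)\ge\frac{2}{1-\sqrt{1-\Gamma^2}}\Big\}.
\]
In particular (\ref{new}) implies exact localization. For every $s$ and every value of $\Gamma_\cS\in(0,1]$, there are sensing vectors for which no method can determine $\cS$ when $\ep=\frac12\sigma_s(Y)\Gamma_\cS$.
\end{theorem}
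\begin{proof}
Let $\gamma=\arcsin\Gamma$. Lemma \ref{lem:sin} gives $\vartheta<\gamma/2$. The angle from $\phi_r$ to $\ker\cP^\ep$ is at most $\vartheta$ if $r\in\cS$, and at least $\gamma-\vartheta>\gamma/2$ otherwise. The threshold equals $\sin^{-2}(\gamma/2)$. This proves the first claim, and the second follows from (\ref{ric}).

For the last claim take orthonormal vectors $\phi_1,\dots,\phi_s,e$ and put $\phi_{s+1}=\phi_s\cos\gamma+e\sin\gamma$. Take $\psi_j=\phi_j$ and unit strengths. The supports $\{1,\dots,s\}$ and $\{1,\dots,s-1,s+1\}$ both have $\sigma_s(Y)=1$ and $\Gamma_\cS=\sin\gamma$. Their data matrices are at distance $\sin\gamma$, so the midpoint is admissible data for both.
\end{proof}

\begin{remark}
Since $\Delta\le\sqrt2\,\Gamma_\cS/4$, the bound (\ref{new}) exceeds (\ref{old}) by at least the factor $2\sqrt2\,\kappa(1+\delta_s^+)/(1-\delta_s^-)$. Wedin's theorem, used as in \cite{LL}, already gives (\ref{new}) with a smaller constant, and the half-angle criterion appears in \cite{FN}. What Theorem \ref{thm:noise} adds is the sharp constant.
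\end{remark}

The next lemma makes no reference to $\sigma_s(Y)$. Its part (b) uses coercivity of the middle factor in (\ref{data}), as the factorization method does \cite{Kir}. When all $\re\xi_j>0$, set
\[
\Xi=\max_j\,|\xi_j|^2/\re\xi_j .
\]
For positive strengths $\Xi=\xi_{\max}$. We write $e_j$ for the standard basis of $\IC^s$.

\begin{lemma}\label{lem:cut}
Let $\ep\le\tau/4$ and $w\in\IC^n$. The two inequalities
\[
\|\cP_\tau\phi_j\|\le2\tau/|\xi_j|,\qquad \|\cP_\tau w\|\ge\|w\|/2
\]
follow, respectively, from

{\rm(a)} $\|Y\psi_j-\xi_j\phi_j\|\le\tau/2$ and $\|Y^*w\|\le\tau\|w\|/4$.

\noindent If $\Psi=\Phi$ and all $\re\xi_k>0$, they also follow, respectively, from

{\rm(b)} $16\,\Xi\|\Phi^*\phi_j-e_j\|^2\le\tau$ and $16\,\Xi\|\Phi^*w\|^2\le\tau\|w\|^2$.
\end{lemma}
\begin{proof}
The definition of $\cP_\tau$ gives, for any matrix $Y$ and any vector $u$,
\begin{equation}\label{basic}
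\|\cP_\tau Y\|\le\tfrac54\tau,\qquad
\|(I-\cP_\tau)u\|\le\tau^{-1}\|Y^*u\|+\tfrac14\|u\| .
\end{equation}
Case (a) is immediate.

In case (b), let $p$ be a unit vector in $\operatorname{Ran}\cP_\tau$. Then
$\sum_k\re\xi_k\,|p^*\phi_k|^2=\re p^*Yp\le5\tau/4$. Moreover
\[
\xi_jp^*\phi_j=p^*Y\phi_j-\sum_{k\ne j}\xi_k(p^*\phi_k)(\phi_k^*\phi_j).
\]
By the Cauchy--Schwarz inequality the right side has modulus at most
$\frac54\tau+(\frac54\tau\,\Xi)^{1/2}\|\Phi^*\phi_j-e_j\|\le2\tau$. This is the first inequality.

The Hermitian part of $Y$ is positive semidefinite. So $u=\tau(Y^*+\tau I)^{-1}w$ is well defined and $\|u\|\le\|w\|$. Put $v=w-u$, so that $\tau v=Y^*u=Y^*(w-v)$. Taking the real part of the inner product with $v$,
\[
\tau\|v\|^2\le\sum_k\Big(|\xi_k|\,|\phi_k^*v|\,|\phi_k^*w|-\re\xi_k\,|\phi_k^*v|^2\Big)\le\frac{\Xi}{4}\|\Phi^*w\|^2 .
\]
Thus $\|v\|\le\|w\|/8$. Applying (\ref{basic}) to $u$ gives
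$\|(I-\cP_\tau)w\|\le2\|v\|+\|w\|/4\le\|w\|/2$.
\end{proof}

\section{Compressed sensing analysis}\label{sec:cs}

We work in the following setting. The scatterers and their strengths are fixed, and distinct scatterers are at least $\ell$ apart. The search set $\cK\supset\cS$, which may be a grid or a continuum, is covered by $N$ balls of radius $1/\om$. Each of the families $(\theta_k)$ and $(\theta_k')$ is i.i.d.\ uniform on the sphere. The two families may coincide. For $\alpha\in(0,1)$ put $t=\ln(2N/\alpha)$, $R=\om\ell$ and
\begin{equation}\label{nu}
\nu=\frac{s^{1/6}}{R}+\sqrt{\frac{s+t\sqrt s}{n}},\qquad
\nu'=\frac{s^{1/6}}{R}+\frac{s^{1/3}}{R^{5/4}}+\sqrt{\frac{st}{n}} .
\end{equation}
Note that $\nu\le C\nu'$.

In all proofs we rescale to $\om=1$. In this section we also assume $R\ge3s^{1/6}$, which holds whenever $\nu$ is small. Then $N\ge s$. We often use the packing bound that a ball of radius $\rho\ge R/2$ contains at most $C(\rho/R)^3$ scatterers.

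Define $a(\theta)=(e^{i\theta\cdot r_j})_{j=1}^s$ and
\[
g(u)=\frac1n\sum_ke^{-i\theta_k\cdot u},\qquad
V(r)=\Phi^*\phi_r=(g(r-r_j))_j=\frac1n\sum_ke^{-i\theta_k\cdot r}a(\theta_k).
\]
Their means are $g_0(u)=\sin|u|/|u|$ and $V_0(r)=(g_0(r-r_j))_j$. The mean Gram matrix is
\[
G=\IE\,\Phi^*\Phi=\IE\,aa^*=[g_0(r_j-r_k)].
\]
A superscript $(j)$ means that the $j$-th entry of a vector is replaced by zero. We call $(r,j,\beta)$ {\em admissible} if $\dist(r,\cK)\le1$, $r_j$ is a scatterer nearest to $r$, and $\beta$ is a multi-index with $|\beta|\le2$.

\subsection{Coherence bounds}
We first bound $G$ on balls, using Gallagher's device from the large sieve \cite{Gal}.

\begin{lemma}\label{lem:ball}
If $b\in\IC^s$ is supported on scatterers in a ball of radius $D$, then $b^*Gb\le C(1+DR^{-3/2})\|b\|^2$.
\end{lemma}
\begin{proof}
We may center the ball at $0$ and assume $D\ge D_0=R^{3/2}$. Let $F(x)=\sum_jb_je^{-ix\cdot r_j}$, let $q(\rho)$ be the mean of $|F|^2$ over $|x|=\rho$, and let $d_{jk}=|r_j-r_k|$. Then $q(1)=b^*Gb$ and
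\[
\rho\,q(\rho)=\rho\|b\|^2+\sum_{j\ne k}b_j\bar b_k\frac{\sin\rho d_{jk}}{d_{jk}} .
\]
Fix a smooth $\chi\ge0$ supported in $[-\frac12,\frac12]$ and equal to $1$ on $[0,\frac14]$. Integrate the identity against $D_0\chi(D_0(\rho-1))$. With $T=[1,1+\frac1{4D}]$, the decay of $\hat\chi$ gives
\[
D_0\int_Tq\le C\|b\|^2\Big(1+\max_j\sum_{k\ne j}\frac{1}{d_{jk}(1+d_{jk}/D_0)^3}\Big)\le C\|b\|^2,
\]
because the sum is at most $CD_0^2/R^3=C$ by packing. The same estimate applies to each component of $D^{-1}\nabla F$, whose coefficient vector has norm at most $\|b\|$. Now average the inequality
\[
|F(\theta)|^2\le CD\int_T\big(|F(\rho\theta)|^2+D^{-2}|\nabla F(\rho\theta)|^2\big)\,d\rho
\]
over the unit sphere. This gives $q(1)\le C(D/D_0)\|b\|^2$.
\end{proof}

The first bound in the next lemma is essentially the nonlocal energy estimate of \cite{FN}.

\begin{lemma}\label{lem:mean}
Let $M=(G+I)^{1/2}X_0$, where $X_0$ is diagonal and $\|X_0\|\le1$. For admissible $(r,j,\beta)$,
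\[
\|\partial^\beta V_0^{(j)}(r)\|\le C\frac{s^{1/6}}R,\qquad
\|M\partial^\beta V_0^{(j)}(r)\|\le C\Big(\frac{s^{1/6}}R+\frac{s^{1/3}}{R^{5/4}}\Big).
\]
Moreover $\|G\|\le\|G\|_F\le C\sqrt s$, where $\|\cdot\|_F$ is the Frobenius norm.
\end{lemma}
\begin{proof}
For $k\ne j$ we have $|r-r_k|\ge R/2$. Split the vector according to the shells $2^{i-1}R\le|r-r_k|<2^iR$, $i\ge0$. Since $|\partial^\beta g_0(u)|\le C/|u|$, the $i$-th piece has norm at most
\[
C\min(s,8^i)^{1/2}\,2^{-i}R^{-1}.
\]
By Lemma \ref{lem:ball}, $M$ enlarges this piece by at most the factor $C(1+2^{i/2}R^{-1/4})$. The resulting sums are geometric on each side of $8^i=s$, and this gives the two bounds. The first bound with $r=r_j$ and $\beta=0$ shows that each column of $G$ has norm at most $C$.
\end{proof}

For the fluctuations we use Talagrand's inequality in the following form \cite{Bou}. Suppose a countable class of real functions satisfies $|f|\le B$ and $\IE f^2\le v$, and let $W=\sup_f|n^{-1}\sum_kf(\theta_k)-\IE f|$. Then $W\le C(\IE W+\sqrt{vx/n}+Bx/n)$ with probability at least $1-e^{-x}$.

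\begin{lemma}\label{lem:dev}
Fix $M\in\IC^{s\times s}$. With probability at least $1-\alpha/8$, whenever $\dist(r,\cK)\le1$ and $|\beta|\le2$,
\[
\|M\partial^\beta(V-V_0)(r)\|\le C\Big(\sqrt{\frac{\tr MGM^*}{n}}+\|M\|\sqrt{\frac{\|G\|t}{n}}+\|M\|\frac{t\sqrt s}{n}\Big).
\]
\end{lemma}
\begin{proof}
The points $r$ in question are covered by $N$ balls of radius $2$. Fix one, with center $z$, and let $W$ be the supremum of the left side over this ball and over $|\beta|\le2$. For a multi-index $\beta'$ of any order, independence gives
\[
\IE\|M\partial^{\beta'}(V-V_0)(z)\|^2\le n^{-1}\IE\|Ma\|^2=n^{-1}\tr MGM^* .
\]
Expand in a Taylor series about $z$ and use $\sum_{\beta'}2^{|\beta'|}/\beta'!=e^6$. This yields $\IE W\le C(n^{-1}\tr MGM^*)^{1/2}$.

Next, $W$ is the supremum associated with the functions
\[
f(\theta)=\re\big[(-i\theta)^\beta e^{-i\theta\cdot r}\,b^*Ma(\theta)\big],\qquad\|b\|=1,
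\]
and by continuity a countable subclass suffices. These functions satisfy $|f|\le\|M\|\sqrt s$ and $\IE f^2\le\|M\|^2\|G\|$. Apply Talagrand's inequality with $x=\ln(8N/\alpha)\le3t$ and take a union bound over the balls.
\end{proof}

For $r\in\cK$ choose a nearest scatterer $r_j$ and put
\[
w_r=\phi_r-g(r-r_j)\phi_j,\qquad d(r)=\min(1,|r-r_j|).
\]
Thus $w_r$ is the component of $\phi_r$ orthogonal to $\phi_j$.

\begin{proposition}\label{prop:coh}
Suppose $\nu\le c$, and fix $M$ as in Lemma \ref{lem:mean}. With probability at least $1-\alpha/4$, for all $j$ and all $r\in\cK$,
\begin{equation}\label{coh}
\|w_r\|\ge c\,d(r),\qquad\|\Phi^*\phi_j-e_j\|\le C\nu,\qquad\|\Phi^*w_r\|\le C\nu\|w_r\|,
\end{equation}
and, if also $\nu'\le1$,
\begin{equation}\label{coh2}
\|M(\Phi^*\phi_j-e_j)\|\le C\nu',\qquad\|M\Phi^*w_r\|\le C\nu'\|w_r\| .
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:dev} to the identity matrix and use Lemma \ref{lem:mean}. For all admissible triples we obtain
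\begin{equation}\label{adm}
\|\partial^\beta(V-V_0)(r)\|\le C\nu,\qquad\|\partial^\beta V^{(j)}(r)\|\le C\nu .
\end{equation}

Let $u=r-r_j$, so that $\|w_r\|^2=1-|g(u)|^2$. If $|u|\ge1$, then $|g(u)|\le\sin1+C\nu$. On the unit ball the second derivatives of $|g|^2-g_0^2$ are $O(\nu)$, by (\ref{adm}). This function and its gradient vanish at $0$, where both terms attain their maximum $1$. Also $1-g_0(u)^2\ge c|u|^2$ on the unit ball. In either case $\|w_r\|\ge c\,d(r)$ for small $\nu$.

Next,
\begin{equation}\label{id}
\Phi^*\phi_j-e_j=V^{(j)}(r_j),\qquad\Phi^*w_r=V^{(j)}(r)-g(u)V^{(j)}(r_j).
\end{equation}
Both have norm at most $C\nu$. If $|u|\le1$, the whole segment from $r_j$ to $r$ is admissible and $|1-g(u)|\le|u|$, so the second has norm at most $C\nu|u|$. This proves (\ref{coh}).

For the matrix $M$, Lemma \ref{lem:mean} gives $\tr MGM^*\le\|G+I\|_F\|G\|_F\le Cs$ and $\|M\|^2\le C\sqrt s$. When $\nu'\le1$, the bound in Lemma \ref{lem:dev} is therefore at most $C\sqrt{st/n}$. Deleting the $j$-th entry of $\partial^\beta(V-V_0)$ costs at most $C\nu$, since $\|Me_j\|\le\sqrt2$. Adding the mean from Lemma \ref{lem:mean} gives $\|M\partial^\beta V^{(j)}(r)\|\le C\nu'$ for admissible triples. Now (\ref{coh2}) follows from (\ref{id}) as before.
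\end{proof}

\begin{lemma}\label{lem:gram}
If $n\ge Cs\ln(2s/\alpha)$, then with probability at least $1-\alpha/4$,
\[
-\tfrac1{10}(G+I)\preceq\Phi^*\Phi-G\preceq\tfrac1{10}(G+I).
\]
\end{lemma}
\begin{proof}
The i.i.d.\ vectors $b_k=(G+I)^{-1/2}a(\theta_k)$ satisfy $\|b_k\|^2\le s$ and $\IE b_kb_k^*\preceq I$. By the matrix Bernstein inequality \cite{Tro}, the average of the $b_kb_k^*$ is within $1/10$ of its expectation, except with probability $2se^{-cn/s}$.
\end{proof}

The rank-$s$ algorithm also needs a lower bound on $G$. Absolute row sums give one for $R\ge Cs^{2/3}$ and cannot do better \cite{FN}. The next result, proved in Appendix \ref{app}, uses cancellation that is present in every configuration.

\begin{theorem}\label{thm:frame}
Let $c_0=10^{-7}$. If $R\ge s^{2/3-c_0}$, then $\|G-I\|\le CR^{-c_0}$.
\end{theorem}

\subsection{Localization}
We say that an imaging function $J$ {\em localizes $\cS$ with accuracy $\eta$} if
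\begin{equation}\label{loc}
\cS\subset\Theta=\{r\in\cK:J(r)\ge\eta^{-2}\}\subset\{r:\dist(r,\cS)\le C\lambda\eta\}.
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that, in the setting of this section, each of the following statements holds with probability at least $1-\alpha$, simultaneously for all $\|E\|\le\ep$.

{\rm(i)} Suppose $\theta_k'=\theta_k$ for all $k$ and $\re\xi_j>0$ for all $j$. If
\[
4\ep+C\,\Xi\,\nu^2\le\tau\le c\,\xi_{\min},
\]
then $J_\tau$ localizes $\cS$ with accuracy $2\tau/\xi_{\min}$.

{\rm(ii)} For arbitrary complex strengths, the same conclusion holds if
\[
4\ep+C\xi_{\max}\nu'\le\tau\le c\,\xi_{\min}.
\]

{\rm(iii)} For arbitrary complex strengths, if
\[
\om\ell\ge Cs^{2/3-c_0},\qquad n\ge C\big(s\ln(2s/\alpha)+t\sqrt s\big),\qquad\ep\le c\,\xi_{\min},
\]
then $J^\ep$ localizes $\cS$ with accuracy $6\ep/\xi_{\min}$.
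\end{theorem}
\begin{proof}
In each case the hypotheses make $\nu$ and the stated accuracy $\eta$ as small as we wish. So we may assume (\ref{coh}). It is enough to show that the relevant projection $\cP$ satisfies
\begin{equation}\label{goal}
\|\cP\phi_j\|\le\eta\quad(1\le j\le s),\qquad\|\cP w_r\|\ge\|w_r\|/2\quad(r\in\cK).
\end{equation}
Indeed, the first inequality gives $\cS\subset\Theta$. Together they give $\|\cP\phi_r\|\ge c\,d(r)-\eta$. So $r\in\Theta$ forces $d(r)\le C\eta<1$, which is (\ref{loc}).

In case (i), (\ref{goal}) follows from (\ref{coh}) and Lemma \ref{lem:cut}(b).

In case (ii), $\nu'$ is small and $N\ge s$, so Lemma \ref{lem:gram} applies to $\Phi$ and to $\Psi$. Hence $\|\Phi b\|$ and $\|\Psi b\|$ are at most $2\|(G+I)^{1/2}b\|$ for all $b$. We have
\[
Y\psi_j-\xi_j\phi_j=\Phi X(\Psi^*\psi_j-e_j),\qquad Y^*w_r=\Psi X^*\Phi^*w_r .
\]
Use (\ref{coh2}) for the incident directions with $X_0=X/\xi_{\max}$, and for the sampling directions with $X_0=X^*/\xi_{\max}$. The two vectors have norms at most $C\xi_{\max}\nu'$ and $C\xi_{\max}\nu'\|w_r\|$. Lemma \ref{lem:cut}(a) gives (\ref{goal}). We have used four events, each failing with probability at most $\alpha/4$.

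In case (iii), Theorem \ref{thm:frame} gives $G\succeq I/2$. By Lemma \ref{lem:gram}, $\Phi^*\Phi\succeq I/3$ and $\Psi^*\Psi\succeq I/3$. Thus $\sigma_s(Y)\ge\xi_{\min}/3$, and Lemma \ref{lem:sin} gives $\|\cP^\ep\phi_j\|\le\sin\vartheta\le\eta$. The projection $I-\cP^\ep$ is within $\sin\vartheta$ of the projection onto $\operatorname{Ran}\Phi$. Therefore
\[
\|(I-\cP^\ep)w_r\|\le\sqrt3\,\|\Phi^*w_r\|+\eta\|w_r\|\le\|w_r\|/2 .\qedhere
\]
\end{proof}

Taking $\tau$ to be a small fixed multiple of $\xi_{\min}$ gives the first two rows of the table in the introduction.

\begin{corollary}\label{cor:grid}
There are absolute constants $C,c_1>0$ with the following property. Let $\ep\le c_1\xi_{\min}$ and $\tau=8c_1\xi_{\min}$. Assume that either

{\rm(i)} the strengths are positive, $\theta_k'=\theta_k$, $\om\ell\ge C\sqrt\kappa\,s^{1/6}$ and $n\ge C\kappa(s+t\sqrt s)$; or

{\rm(ii)} $\om\ell\ge C\kappa s^{4/15}$ and $n\ge C\kappa^2st$.

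\noindent Then with probability at least $1-\alpha$, the set $\{r\in\cK:J_\tau(r)\ge(16c_1)^{-2}\}$ contains $\cS$ and lies within $\lambda/10$ of it. On a grid of spacing greater than $\lambda/10$, it equals $\cS$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main}(i) holds simultaneously for all $\ell$-separated configurations of $s$ points in $\cK$ if the second term of $\nu$ is replaced by $\sqrt{st/n}$. To see this, apply Lemma \ref{lem:dev} to one scatterer at the origin and the search set $\cK-\cK$. It bounds $\partial^\beta(g-g_0)$ by $C\sqrt{t/n}$, which gives (\ref{adm}) for every configuration.
\end{remark}

\subsection{Multiple scattering}\label{sec:ms}
The proof of Theorem \ref{thm:main}(iii) applies to any data of the form $Y=\Phi Z$, with $\sigma_s(Z)$ in place of $\xi_{\min}$. This includes the Foldy--Lax model.

For absorbing scatterers the exponent $1/6$ also survives multiple scattering. Take $\om=1$ and $\theta_k'=\theta_k$, and let $f_j$ be the scattering amplitude of the $j$-th scatterer in isolation. The Foldy--Lax data are
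\[
Y=\Phi K^{-1}\Phi^*,\qquad K_{jj}=\frac1{f_j},\qquad K_{jk}=-\frac{e^{i|r_j-r_k|}}{|r_j-r_k|}\quad(j\ne k).
\]
A lossless scatterer has $-\im(1/f_j)=1$, and absorption increases this number.

\begin{proposition}
Suppose $-\im(1/f_j)\ge1+a_0$ and $|f_j|\ge a_0$ for all $j$, where $0<a_0\le1$. Let $C,c$ depend on $a_0$. If $n\ge Cs\ln(2s/\alpha)$ and $4\ep+C\nu\le\tau\le c$, then with probability at least $1-\alpha$, $J_\tau$ localizes $\cS$ with accuracy $C\sqrt\tau$.
\end{proposition}
\begin{proof}
We have $(K^*-K)/2i\succeq G+a_0I$. So $K$ is invertible, and
\begin{equation}\label{abs}
a_0\,z^*(G+I)z\le|z^*b|\qquad\text{whenever }b=Kz\text{ or }b=K^*z .
\end{equation}
Let $p\in\operatorname{Ran}\cP_\tau$ be a unit vector and let $Kz=\Phi^*p$. By (\ref{abs}) and (\ref{basic}), $a_0\|z\|^2\le|p^*Yp|\le5\tau/4$. The shell decomposition in Lemma \ref{lem:mean} shows that the rows of $K$ have norm at most $a_0^{-1}+Cs^{1/6}/R$. Hence $|\phi_j^*p|=|(Kz)_j|\le C\sqrt\tau$.

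Next let $K^*z=\Phi^*w_r$. By Lemma \ref{lem:gram}, (\ref{abs}) and (\ref{coh}),
\[
\|Y^*w_r\|=\|\Phi z\|\le2\|(G+I)^{1/2}z\|\le2a_0^{-1}\|\Phi^*w_r\|\le\tau\|w_r\|/4 .
\]
With (\ref{basic}) this proves (\ref{goal}).
\end{proof}

\section{Lattice objects: optimality}\label{sec:opt}

The following obstructions hold for every choice of directions, random or not. The second uses the sparsity of lattice distances, as in Falconer's example \cite{Fal}.

\begin{theorem}\label{thm:lower}
Let $R=\om\ell\ge1$, let $\theta_k'=\theta_k$ be any $n$ directions, and let all strengths equal $1$.

{\rm(i)} For each $\tau\in(0,1]$ there is an $\ell$-separated grid of $s+1$ points with two different supports of size $s$ which, for suitable noise of norm at most
\[
C\min\big(\sqrt{n/s},\ R/s^{1/6}\big),
\]
produce the same function $J_\tau$.

{\rm(ii)} There is an $\ell$-separated set of $s$ points for which the least eigenvalues of $G$ and $\Phi^*\Phi$ are at most $CR/s^{1/3}$. If $n\ge s$, then for any prescribed point $r$, noise of norm at most $CR/s^{1/3}$ can make $J^\ep(r)=\infty$.
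\end{theorem}

Thus at a fixed NSR the cutoff algorithm needs $\ell\gtrsim\lambda s^{1/6}$ and $n\gtrsim s$. This matches Corollary \ref{cor:grid}(i) for bounded $\kappa$; the bounds on $n$ match as long as $t\le\sqrt s$. The rank-$s$ algorithm needs $\ell\gtrsim\lambda s^{1/3}$. Part (ii) also raises the lower-frame obstruction of \cite{FN} from $s^{1/6}$ to $s^{1/3}$.

\begin{proof}
(i) Let $\cK$ consist of $s+1$ points of $R\IZ^3$ in the ball $|r|\le D=CRs^{1/3}$. Put $A=\sum_{r\in\cK}\phi_r\phi_r^*$ and $\tau'=\max(\tau,1/s)$.

Let $p=\lceil e^2D\rceil$. Polynomials of degree less than $p$ span a space of dimension $p^2$ on the sphere. By Taylor's formula, every $\phi_r$, $r\in\cK$, is within $D^p/p!\le e^{-p}$ of a fixed subspace of dimension at most $p^2$. So the eigenvalues of $A$ after the first $p^2$ sum to at most $(s+1)e^{-2p}$. Consequently
\[
\sum_{r\in\cK}\phi_r^*(A+\tau'I)^{-1}\phi_r=\tr A(A+\tau'I)^{-1}
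\le\min\big(n,\ p^2+s(s+1)e^{-2p}\big).
\]
At least two terms on the left are therefore at most $\mu=C\min(n/s,R^2s^{-1/3})$. Let $\phi$ be the steering vector of either of these two points. Deleting that point leaves a support with data $Y=A-\phi\phi^*$.

If $\mu\ge1$, take $Y^\ep=A$ for both supports. Otherwise let $Q$ be the spectral projection of $A$ for $(\tau',\infty)$, and let $P=I-Q$. The choice of $\phi$ means that $\phi\phi^*\preceq\mu(A+\tau'I)$. Hence $\|P\phi\|^2\le2\mu\tau'$, and the eigenvalues of $QYQ$ on $\operatorname{Ran}Q$ exceed $(1-2\mu)\tau'$. Also $0\preceq PYP\preceq\tau'P$. Set
\[
Y^\ep=QYQ+2\mu\tau'Q+(\tau/\tau')PYP .
\]
Then $\cP_\tau=P$ for both supports. Since $QYP=-Q\phi\phi^*P$,
\[
\|Y^\ep-Y\|\le\sqrt{2\mu}+2\mu+1/s\le C\sqrt\mu .
\]

(ii) Let $L=\lfloor s^{1/3}\rfloor$. It suffices to construct $L^3$ points, because adding distant points cannot increase the least eigenvalue. Put
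\[
F(x)=\sum_{k\in\{1,\dots,L\}^3}e^{-2\pi ik\cdot x},\qquad
T=\{\rho\in[R,2R]:\dist(\rho^2,\IZ)\ge\tfrac14\}.
\]
The set $T$ has measure at least $cR$. If $|x|\in T$, then $\dist(x,\IZ^3)\ge c/R$, because $|k|^2$ is an integer for $k\in\IZ^3$. So some coordinate of $x$ is at distance at least $c/R$ from $\IZ$.

The function $F$ is a product of three Dirichlet kernels. The squared modulus of each has integral $L$ over a period, and integral at most $CR$ over the part of the period at distance at least $c/R$ from $\IZ$. Summing over $O(R^3)$ unit cells gives
\[
\int_{|x|\in T}|F|^2\le CR^3\cdot RL^2 .
\]
Hence for some $\rho\in T$ the mean of $|F|^2$ over $|x|=\rho$ is at most $CRL^2$.

Take $\cS=2\pi\rho\{1,\dots,L\}^3$ and let $\mathbf 1$ be the vector of ones. The mean just bounded is $\mathbf 1^*G\mathbf 1$, while $\|\mathbf 1\|^2=L^3$. This proves the claim for $G$. Rotating $\cS$ leaves $G$ unchanged, and the average of $\|\Phi\mathbf 1\|^2$ over all rotations is $\mathbf 1^*G\mathbf 1$. So some rotation proves the claim for $\Phi^*\Phi$.

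Finally, let $u$ be a unit eigenvector of $Y=\Phi\Phi^*$ for $\sigma_s(Y)$, and take $E=-\sigma_s(Y)uu^*+Rs^{-1/3}\phi_r\phi_r^*$. Then $Y+E$ is positive semidefinite, has rank at most $s$, and contains $\phi_r$ in its range.
\end{proof}

\section{Conclusion}\label{sec:con}

The recovery condition of \cite{Fan} can be replaced by the sharp bound $\ep<\frac12\sigma_s(Y)\Gamma_\cS$. With a singular value cutoff, no lower bound on $\sigma_s(Y)$ is needed. For positive strengths of bounded dynamic range, this determines the separation exponent of the cutoff algorithm to be $1/6$.

Two exponents remain undetermined. For the cutoff algorithm with complex Born strengths the exponent lies in $[1/6,4/15]$. For the rank-$s$ algorithm it lies in $[1/3,2/3-c_0]$.

Our probabilistic results assume uniform directions in three dimensions, and we have not estimated the absolute constants. We have not addressed the convergence of gradient refinement, which is certified in \cite{FN}. Theorem \ref{thm:lower} concerns MUSIC only. It does not restrict methods that fit the forward model directly, such as that of \cite{APS}.

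\appendix
\section{Proof of Theorem \ref{thm:frame}}\label{app}

When $s\approx R^{3/2}$, absolute row sums fail only for pairs of scatterers at distance about $R^{3/2}$. At that distance we obtain cancellation by a variant of Vinogradov's method \cite[Chapter 8]{IK}. We raise the field of a small cluster to a high power and group together the terms with nearby phases.

We use van der Corput's estimate in the following form, which follows from \cite[Chapter VIII, Proposition 5]{Ste} by a partition of unity. Let $\varphi$ be real, smooth and bounded in $C^{p+1}$ on a fixed neighborhood of a compact set $\Omega$. Suppose $\max_{1\le|\beta|\le p}|\partial^\beta\varphi|$ is bounded below on $\Omega$. Then, for $\Lambda\ge1$ and smooth $\chi$ supported in $\Omega$,
\begin{equation}\label{vdc}
\Big|\int e^{i\Lambda\varphi}\chi\Big|\le C\Lambda^{-1/p}\|\chi\|_{C^1},
\end{equation}
where $C$ depends only on $\Omega$, $p$ and the two bounds.

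Let $\mathcal I$ be the set of multi-indices $\beta\ne(0,0,4)$ with $1\le|\beta|\le4$. It has $3+6+10+14=33$ elements. Put $f_\beta(z)=\partial^\beta|z|$.

\begin{lemma}\label{lem:type}
Let $f=\sum_{\beta\in\mathcal I}x_\beta f_\beta$ with real coefficients and $\max|x_\beta|=1$. Then $\max_{1\le|\beta'|\le14}|\partial^{\beta'}f(z)|\ge c$ on $\Omega=\{\frac12\le|z|\le3\}$.
\end{lemma}
\begin{proof}
First we show that $f$ is not constant on $\IR^3\setminus\{0\}$. Suppose it is. Separating degrees of homogeneity, and noting that the $f_\beta$ with $|\beta|=1$ are odd, we get $P(\partial)|z|=0$ for $z\ne0$. Here $P(\zeta)$ is a nonzero polynomial of degree at most $4$ with no $\zeta_3^4$ term. As a distribution, $P(\partial)|z|$ then equals $Q(\partial)\delta$ for a polynomial $Q$. The bi-Laplacian of $|z|$ is $-8\pi\delta$, so $-8\pi P=|\zeta|^4Q$. Thus $P$ is a nonzero multiple of $|\zeta|^4$, which has a $\zeta_3^4$ term. This is a contradiction.

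Now write $f=q(z)/|z|^7$, where $q$ is a polynomial of degree at most $7$. Suppose all derivatives of $f$ of orders $1$ to $14$ vanish at some $z_0\ne0$. Then $q^2-f(z_0)^2|z|^{14}$ has degree at most $14$ and vanishes to order $15$ at $z_0$. So it is zero and $f$ is constant, which we have excluded. Compactness in $(x,z)$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:block}
Let $a=1/200$, let $h$ be large, and let $h^{2-a}\le L\le h^{2+a}$. Put $R=h^4$, $D=RL$ and $H=h/L$. Let $U\subset[-1,1]^3$ be $1/h$-separated and let $Z\subset\{1\le|z|<2\}$ be $1/L$-separated. Then
\[
\big\|\,[e^{iD|z-Hu|}]_{z\in Z,\,u\in U}\big\|\le C(Lh)^{3/2}h^{-10^{-4}} .
\]
\end{lemma}
\begin{proof}
Note that $h^{-1-a}\le H\le h^{-1+a}$, $|U|\le Ch^3$ and $|Z|\le CL^3$. Expand $|z-Hu|$ by Taylor's formula and eliminate $\partial_3^4|z|$ by the biharmonic equation. This gives
\[
|z-Hu|=|z|+\sum_{\beta\in\mathcal I}H^{|\beta|}v_\beta(u)f_\beta(z)+O(H^5),
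\]
with the remainder measured in $C^{15}$ near $\Omega$. Here $v_\beta(u)=(-u)^\beta/\beta!+c_\beta u_3^4$, with $c_\beta=0$ unless $|\beta|=4$. The $v_\beta$ are linearly independent and vanish at $0$.

Let $k=133$. For $\mathbf u=(u_1,\dots,u_k)\in U^k$ put
\[
\varphi_{\mathbf u}(z)=D\sum_l|z-Hu_l|,\qquad m(\mathbf u)=\sum_l(v_\beta(u_l))_{\beta\in\mathcal I}\in\IR^{33}.
\]
Then
\begin{equation}\label{diff}
\varphi_{\mathbf u}-\varphi_{\mathbf u'}=\sum_{\beta\in\mathcal I}DH^{|\beta|}\big(m_\beta(\mathbf u)-m_\beta(\mathbf u')\big)f_\beta+O(DH^5).
\end{equation}
Call $\mathbf u$ and $\mathbf u'$ {\em close} if $\|m(\mathbf u)-m(\mathbf u')\|_\infty\le\rho:=h^{-1+2a}$.

{\bf Step (i): few pairs are close.} Take a smooth, compactly supported, nonnegative density equal to $1$ on $[-2,2]^3$, and push it forward by $(v_\beta)_{\beta\in\mathcal I}$. Every nontrivial combination of the $v_\beta$ is a nonconstant polynomial of degree at most $4$. By compactness and (\ref{vdc}), the resulting measure has Fourier transform $O((1+|\zeta|)^{-1/4})$. Since $k/4>33$, its $k$-fold convolution has a bounded density.

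The balls of radius $1/(2h)$ about the points of $U$ are disjoint. Moving each $u_l'$ within its ball changes $m(\mathbf u')$ by $O(1/h)=O(\rho)$. Comparing volumes, each $\mathbf u$ is close to at most $Ch^{3k}\rho^{33}$ tuples.

{\bf Step (ii): the other pairs oscillate.} Suppose $\mathbf u$ and $\mathbf u'$ are not close. Let $\Lambda$ be the largest modulus of a coefficient of an $f_\beta$ in (\ref{diff}). Then
\[
\Lambda\ge DH^4\rho\ge h^{1-3a}\ge h^{1/2},\qquad DH^5/\Lambda\le H/\rho\le h^{-a}.
\]
For large $h$, Lemma \ref{lem:type} lets us apply (\ref{vdc}) with $p=14$ to $(\varphi_{\mathbf u}-\varphi_{\mathbf u'})/\Lambda$. Hence, for $\chi$ supported in $\Omega$,
\begin{equation}\label{osc}
\Big|\int e^{i(\varphi_{\mathbf u}-\varphi_{\mathbf u'})}\chi\Big|\le Ch^{-1/28}\|\chi\|_{C^1}.
\end{equation}

{\bf Step (iii): grouping.} Cut the bounded range of each $m_\beta$ into intervals of length $1/(RH^{|\beta|})$. This partitions $U^k$ into at most
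\[
C\prod_{\beta\in\mathcal I}h^{4-|\beta|+a|\beta|}=Ch^{31+101a}\le Ch^{32}
\]
classes. The saving will come from the fact that $32<33$. Subdivide the classes so that each has at most $\lceil h^{3k-32}\rceil$ members. There are still at most $Ch^{32}$ of them. Since $DH^5\le L$, (\ref{diff}) shows that any two members of a class satisfy
\begin{equation}\label{slow}
\|\varphi_{\mathbf u}-\varphi_{\mathbf u'}\|_{C^3(\Omega)}\le CL .
\end{equation}

{\bf Step (iv): summation over $Z$.} Let $F(z)=\sum_ub_ue^{iD|z-Hu|}$ with $\|b\|=1$, and put $b_{\mathbf u}=\prod_lb_{u_l}$. For each class $B$ choose $\mathbf u_B\in B$ and set
\[
F_B=\sum_{\mathbf u\in B}b_{\mathbf u}e^{i(\varphi_{\mathbf u}-\varphi_{\mathbf u_B})}.
\]
Then $|F|^k\le\sum_B|F_B|$, so $|F|^{2k}\le Ch^{32}\sum_B|F_B|^2$.

Fix a smooth $\chi\ge0$ supported in $\Omega$ and equal to $1$ on $\{\frac34\le|z|\le\frac52\}$. Sobolev's inequality on the disjoint balls of radius $1/(2L)$ about the points of $Z$ gives
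\[
\sum_{z\in Z}|F_B(z)|^2\le CL^3\sum_{|\beta|\le2}\int\big|L^{-|\beta|}\partial^\beta F_B\big|^2\chi .
\]
By (\ref{slow}), the operator $L^{-|\beta|}\partial^\beta$ multiplies each exponential in $F_B$ by a function that is bounded in $C^1$. Expand the square. Bound the integral by a constant for close pairs and by (\ref{osc}) for the others. Step (i) and the inequality $2|b_{\mathbf u}b_{\mathbf u'}|\le|b_{\mathbf u}|^2+|b_{\mathbf u'}|^2$ then give
\[
\sum_{z\in Z}|F_B(z)|^2\le CL^3\big(h^{3k}\rho^{33}+h^{3k-32}h^{-1/28}\big)\sum_{\mathbf u\in B}|b_{\mathbf u}|^2 .
\]
We have $h^{32}\rho^{33}=h^{-1+66a}\le h^{-1/28}$ and $\sum_{\mathbf u}|b_{\mathbf u}|^2=1$. Summing over $B$ yields $\sum_Z|F|^{2k}\le CL^3h^{3k-1/28}$. By H\"older's inequality,
\[
\Big(\sum_Z|F|^2\Big)^{1/2}\le C(Lh)^{3/2}h^{-1/(56k)} .
\]
Since $56k=7448<10^4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frame}]
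Put $h=R^{1/4}$ and $\delta=8\cdot10^{-6}$. The hypothesis implies $s\le R^{3/2+10^{-6}}=h^{6+\delta/2}$. We may assume that $R$ is large, since otherwise $s$ is bounded. Let $W$ have the entries $e^{i|x-y|}/|x-y|$ for distinct $x,y\in\cS$, and zero diagonal. Then $G-I=(W-W^*)/2i$, so it suffices to bound $\|W\|$.

Tile $\IR^3$ by cubes $Q$ of side $hR$ with centers $z_Q$. Let $L$ run over the numbers $2^ih^{2-\delta}\le h^{2+\delta}$, $i\ge0$. Let $W_{Q,L}$ be the block of $W$ given by $y\in Q$ and $RL\le|x-z_Q|<2RL$. Writing $x=z_Q+RLz$ and $y=z_Q+hRu$, its entries are
\[
D^{-1}\big(|z|^{-1}+O(H)\big)e^{iD|z-Hu|},\qquad D=RL,\quad H=h/L .
\]
Apply Lemma \ref{lem:block} to the main term and bound the error in the Frobenius norm. This gives $\|W_{Q,L}\|\le CD^{-1}(Lh)^{3/2}h^{-10^{-4}}$.

For fixed $L$ the blocks have disjoint sets of columns, and each row meets at most $C(L/h)^3$ of them. By the Cauchy--Schwarz inequality,
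\[
\Big\|\sum_QW_{Q,L}\Big\|\le C(L/h)^{3/2}\max_Q\|W_{Q,L}\|\le C\frac{L^2}{R}h^{-10^{-4}} .
\]
The sum over $L$ is at most $Ch^{2\delta-10^{-4}}$.

Every remaining entry has $|x-y|\le2Rh^{2-\delta}$ or $|x-y|\ge Rh^{2+\delta}/2$. By packing, entries of the first kind have absolute row and column sums at most $Ch^{4-2\delta}/R=Ch^{-2\delta}$. For the second kind these sums are at most $2s/(Rh^{2+\delta})\le2h^{-\delta/2}$. Altogether $\|W\|\le Ch^{-\delta/2}=CR^{-10^{-6}}$, which proves the theorem.
\end{proof}

\end{document}
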